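\documentclass[11pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}

\begin{document}

\begin{center}
{\LARGE\bf On the Symmetries the Born Rule Allows}\bigskip\\
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quotation}
\noindent{\bf Abstract:} Blake Stacey has called quantum theory ``the maximally symmetric probabilistic theory that embraces vitality.'' This paper tests the idea by counting continuous symmetries among the qplexes, the state spaces that QBism builds from its form of the Born rule. A simple Lie group of symmetries of a qplex in dimension $d$ has dimension at most $d^2-1$, and equality forces the qplex to be quantum state space. The group ${\rm PU}(d)$ can therefore be derived where it was previously postulated. Simplicity cannot be dropped: for $d=182$ and infinitely many other $d$, a non-quantum qplex has more continuous symmetries than quantum theory. These examples have asymptotically $\frac{7-2\sqrt2}{4}\,d^2\approx1.043\,d^2$ symmetries, and that constant is optimal among all groups with $o(d^2)$ simple factors.
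\end{quotation}

\bigskip

In ``On Participatory Realism'' \cite{Fuchs}, Christopher Fuchs argues that although quantum states are personal, the Born rule is not, and that its particular form should tell us something about the world. Written in terms of a symmetric informationally complete reference measurement (a SIC) with $d^2$ outcomes $H_i$, the rule is
$$
Q(D_j)=\sum_{i=1}^{d^2}\Big[(d+1)P(H_i)-\frac1d\Big]P(D_j|H_i)\;.
$$
His essay leaves open what the rule tells us. Here I ask how many independent reversible actions it leaves to an agent, and whether quantum theory is the theory that leaves the most.

The setting comes from Appleby, Ericsson and Fuchs \cite{AEF} and from Appleby, Fuchs, Stacey and Zhu \cite{AFSZ}. From the rule and some auxiliary assumptions, the latter authors obtain the inequalities
\begin{equation}\label{fund}
\frac1{d(d+1)}\le p\cdot s\le\frac2{d(d+1)}
\end{equation}
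for any two states $p,s$ in the probability simplex of $\R^{d^2}$, $d\ge2$. A {\it qplex\/} is a maximal subset of the simplex obeying (\ref{fund}). A {\it Hilbert qplex\/} is the image of the $d\times d$ density matrices under a SIC.\footnote{A proof that SICs exist in every dimension has recently been announced; see \cite{RW,AFK}. Nothing below depends on it.} A {\it symmetry\/} is an orthogonal matrix that fixes the flat distribution $c$ and maps the qplex onto itself. The symmetry group of a Hilbert qplex has dimension $d^2-1$. The characterization theorem of \cite{AFSZ} says that {\it a qplex is Hilbert if and only if its symmetry group contains a subgroup isomorphic to\/} ${\rm PU}(d)$.

That hypothesis names the quantum group in advance. Stacey \cite{Stacey} set out
\begin{quotation}\noindent
to replace the assumption of projective unitary group symmetry with a postulate that is less specific but just as powerful.
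\end{quotation}
He took maximal symmetry as his guide, and proposed that interior states be reversibly interconvertible. Related reconstructions reach Jordan algebras from spectrality and strong symmetry \cite{BH}, or from homogeneity and pure transitivity \cite{BUW}. Gupta and Pienaar \cite{GP} have confirmed that some further principle is needed, by finding superquantum correlations under the qplex constraints. As for which groups can act on a qplex, Appleby, Fuchs and Zhu \cite{AFZ} posed an equivalent problem and solved it for $d=2$. In \cite{AFSZ}, maximal symmetry is discussed in the sense of inclusion of groups. I measure it by dimension, for which I know of no earlier bound. Put
$$
\kappa=1+\frac12\Big(1-\frac1{\sqrt2}\Big)^2=\frac{7-2\sqrt2}{4}=1.0428\ldots
$$

\begin{theorem}
A compact connected simple group of symmetries of a qplex has dimension at most $d^2-1$. If equality holds, the group is ${\rm PU}(d)$ and the qplex is Hilbert.
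\end{theorem}

\begin{theorem}
Let $r=4^j$ with $j\ge4$, and let $d=\lceil\sqrt{r(r+2)/2}\,\rceil$. Some qplex in dimension $d$ has a group of symmetries, locally isomorphic to ${\rm SO}(r)\times{\rm SO}(k)$ for a suitable $k$, of dimension $\kappa d^2+O(d^{3/2})$. For $d=182$ this dimension is $33501$, whereas $d^2-1=33123$.
\end{theorem}

\begin{theorem}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for every $d$, a compact connected group $G$ of symmetries of a qplex with $f$ simple factors satisfies
$$
\dim G\le(\kappa+\epsilon)\,d^2+C_\epsilon f\;.
$$
\end{theorem}

Since $f\le d^2/2$, Theorem 3 gives $\dim G=O(d^2)$ for every qplex. Both upper bounds come from one inequality, proved in the first section.

\section{``What the Rule Forbids,'' to the Probabilist}

Put $n=d^2-1$ and $V=c^\perp$. Represent a distribution $p$ by $y=d(d+1)(p-c)\in V$. Then (\ref{fund}) reads
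$$
-(d+1)\le y\cdot y'\le n\;.
$$
Let $e_i$ be the coordinate vectors and $y_i=d(e_i-c)$. We have $|y_i|^2=n$ and $y_i\cdot y_j=-1$ for $i\ne j$. Also, $y_i\cdot y\ge-(d+1)$ holds exactly when $p(i)\ge0$. By maximality, every qplex contains all the $y_i$. Since $y_i\cdot gy_j=d^2g_{ij}-1$, every symmetry satisfies
\begin{equation}\label{stoch}
y_i\cdot gy_j\ge-(d+1)\;,\qquad\mbox{equivalently}\qquad g_{ij}\ge-1/d\;.
\end{equation}
Following \cite{AFZ}, call a compact group of orthogonal matrices fixing $c$ {\it stochastic\/} if its elements satisfy (\ref{stoch}). The passage back from a group to a qplex is treated in \cite[Sec.~V]{AFSZ}. Here is a short proof, using Asplund's averaging method \cite{Asplund}.

\begin{lemma}\label{back}
Every stochastic group $G$ preserves a qplex.
\end{lemma}

\begin{proof}
For $X\subset V$ let $X^\sharp=\{y: x\cdot y\ge-(d+1)\mbox{ for all }x\in X\}$. Let $A_0$ be the convex hull of the orbits $Gy_i$ and the ball of radius $(d+1)/\sqrt n$. Then $A_0\subset B_0:=A_0^\sharp$. Define $B_{k+1}=(A_k+B_k)/2$ and $A_{k+1}=B_{k+1}^\sharp$.

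Suppose that $A_k\subset B_k$ have radii $a,b$ in some direction. In that direction $B_{k+1}$ has radius at least $(a+b)/2$, and by polarity $A_{k+1}$ has radius $2ab/(a+b)$. Hence $A_k\subset A_{k+1}\subset B_{k+1}\subset B_k$. The limiting convex bodies satisfy $B=A^\sharp$ and $B=(A+B)/2$, so $A=A^\sharp$.

This $G$-invariant body contains the $y_i$, so its points are probability vectors. It contains the ball, so its points have $|y|^2\le n$. It thus obeys (\ref{fund}), and it is maximal because $A=A^\sharp$.
\end{proof}

Write $\E$ for the uniform average over the $d^2$ outcomes. For $v\in V$ and any real function $\psi$ of the outcome,
\begin{equation}\label{frame}
\E\,(y_i\cdot v)^2=|v|^2\;,\qquad\big|\E\,\psi(i)y_i\big|^2=\E\psi^2-(\E\psi)^2\;.
\end{equation}

For a subgroup $L$, let $V_L$ be the orthogonal complement of its fixed vectors in $V$. A {\it probe\/} of a stochastic group $G$ consists of closed subgroups $N\subset L\subset G$, a nonzero $L$-invariant subspace $W\subset V_L$, and a subspace $\Sigma\subset W$, such that
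\begin{itemize}
\item[(i)] every $L$-orbit in $W$ meets $\Sigma$;
\item[(ii)] $N$ preserves $\Sigma$ and fixes no nonzero vector of $V_L$.
\end{itemize}
The model is the diagonalization of matrices, or more generally a section of a polar representation \cite{Dadok}. The {\it weight\/} and the {\it profile\/} of the probe are
$$
\nu=\frac{\dim W}{\dim\Sigma}\;,\qquad\phi(i)=\frac{|P_Wy_i|}{\sqrt{\dim\Sigma}}\;,
$$
where $P_W$ is orthogonal projection. By (\ref{frame}), $\E\phi^2=\nu$.

\begin{lemma}\label{key}
Take probes, indexed by $a$, whose spaces $V_{L_a}$ are mutually orthogonal. For every function $\psi\ge0$,
\begin{equation}\label{star}
\sum_a(\E\,\phi_a\psi)^2\le d\,(\E\psi)^2+\E\psi^2\;.
\end{equation}
In particular, every probe has $\nu\le d+1$.
\end{lemma}

\begin{proof}
Consider one probe, and let $x_i$ be the component of $y_i$ in $V_L$. By (i), the $L$-orbit of $x_i$ contains a vector $z_i$ with $P_Wz_i\in\Sigma$. Let $u_i$ be the unit vector along $P_Wz_i$, or zero if that projection vanishes. Using Haar measure on $N$, put
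$$
T_i=\int hz_i\otimes hu_i\,dh\;.
$$
By (ii), $\int h\,dh=0$ on $V_L$. So $1-u_i\cdot hu_j$ is a probability density on $N$, and under it $z_i\cdot hz_j$ has mean
$$
-\int(z_i\cdot hz_j)(u_i\cdot hu_j)\,dh=-T_i\cdot T_j\;.
$$
Hence some $g\in L$, depending on $i$ and $j$, has $x_i\cdot gx_j\le-T_i\cdot T_j$.

Choose such an element for each probe and multiply them. Each $L_a$ acts trivially outside $V_{L_a}$. If $P_0$ projects onto the complement of all these spaces, (\ref{stoch}) gives
$$
\sum_aT^a_i\cdot T^a_j\le d+1+P_0y_i\cdot P_0y_j\;.
$$
Multiply by $\psi(i)\psi(j)$, average over $i$ and $j$, and use (\ref{frame}):
$$
\sum_a|\E\,\psi T^a|^2\le d\,(\E\psi)^2+\E\psi^2\;.
$$
The identity tensor of $\Sigma$ is $N$-invariant, has norm $\sqrt{\dim\Sigma}$, and has inner product $|P_Wy_i|$ with $T_i$. Therefore $|\E\,\psi T^a|\ge\E\,\phi_a\psi$, which proves (\ref{star}). For a single probe, $\psi=\phi$ gives $\nu^2\le(d+1)\nu$.
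\end{proof}

\section{``A Group in One Piece,'' to the Algebraist}

To prove Theorem 1, let $G$ be a simple stochastic group whose Lie algebra has $\dim\g\ge n$. Then $\dim V_G\le\dim\g$. I will find a probe with
\begin{equation}\label{goal}
\nu(\nu-2)\ge\dim\g\;,
\end{equation}
where the inequality is strict unless $V_G$ is the adjoint module of some $\su(r)$.

The irreducible complex modules of dimension at most $\dim\g$ are classified \cite{AVE,Lubeck}. Doubling the dimension of those not of real type leaves the following nontrivial irreducible real modules, up to automorphisms of $\g$.
\begin{itemize}
\item[(a)] The adjoint module.
\item[(b)] The traceless quaternionic Hermitian matrices for $\spp(r)$, $r\ge3$, and the traceless $3\times3$ octonionic Hermitian matrices for $F_4$.
\item[(c)] $\R^r$ for $\so(r)$, $r\ge5$; $\C^r$ for $\su(r)$, $r\ge3$; $\mathbb H^r$ for $\spp(r)$, $r\ge2$; $\R^8$ for $\so(7)$; $\R^{16}$ for $\so(9)$; and $\R^7$ for $G_2$.
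\item[(d)] $\Lambda^2\C^r$ for $\su(r)$, $r\ge5$; the half-spin modules of $\so(10)$ and $\so(12)$; and $\C^{27}$ for $E_6$ and $\C^{56}$ for $E_7$. Their real dimensions are $r^2-r$, $32$, $64$, $54$, $112$.
\end{itemize}
Adding dimensions shows that $V_G$ is either a multiple of one of these, or a sum of vector and spin modules of $\so(r)$. In the second case we may assume a vector module is present, using triality if $r=8$, and we treat it under (c). In cases (a)--(c) take $L=G$, let $W$ be one copy of the listed module, and let $N$ be the stabilizer of $\Sigma$.

\medskip
{\it Case\/} (a). Let $\Sigma$ be a Cartan subalgebra. The normalizer of a maximal torus fixes no nonzero vector of $\g$. With $\ell$ the rank and $h$ the Coxeter number, $\dim\g=\ell(h+1)$ and $\nu=h+1$. So $\nu(\nu-2)=(h+1)(h-1)\ge\dim\g$. Equality means $h=\ell+1$, which holds only for $\su(r)$.

\medskip
{\it Case\/} (b). Let $\Sigma$ be the traceless diagonal matrices. Sign changes and permutations of the coordinates fix no nonzero traceless matrix. For $\spp(r)$ we get $\nu=2r+1$, and $4r^2-1>2r^2+r$. For $F_4$ we get $\nu=13$, and $143>52$.

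\medskip
{\it Case\/} (c). Here $G$ is transitive on the unit sphere of $W$, so take $\Sigma=\R v$. The stabilizer of $v$ fixes only the real, complex or quaternionic multiples of $v$, according to the type of $W$. An element sending $v$ to $-v$ negates these. If spin modules accompany a vector module, the kernel of ${\rm Spin}(r)\to{\rm SO}(r)$ gives an element of $N$ that negates them. So (ii) holds. Now $\nu=\dim W\ge5$, and $\dim\g\le\nu(\nu-1)/2<\nu(\nu-2)$.

\medskip
{\it Case\/} (d). In the order listed, take $L={\rm SU}(k)$ with $k=r-1,5,6,6,7$. Up to conjugating summands, the five modules restrict to
$$
\Lambda^1+\Lambda^2,\quad\Lambda^0+\Lambda^1+\Lambda^2,\quad2\Lambda^1+\Lambda^3,\quad2\Lambda^1+\Lambda^2,\quad2\Lambda^1+2\Lambda^2,
$$
where $\Lambda^m=\Lambda^m\C^k$. Take $W=\C^k$ and $\Sigma=\R v$, with $N$ the stabilizer of $\Sigma$ in $L$. As in (c), $N$ fixes nothing in $\Lambda^1$. Its subgroup ${\rm SU}(k-1)$ fixes nothing in $\Lambda^m$ for $2\le m\le k-2$. So $\nu=2k$, and (\ref{goal}) is strict:
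$$
4(r-1)(r-2)>r^2-1,\quad80>45,\quad120>66,\quad120>78,\quad168>133.
$$

Lemma \ref{key} now gives
$$
n=(d+1)(d-1)\ge\nu(\nu-2)\ge\dim\g\ge n\;.
$$
Equality holds throughout. Thus $\g=\su(d)$ and $V$ is its adjoint module, so $G\cong{\rm PU}(d)$. The theorem of \cite{AFSZ} quoted above shows that any qplex preserved by $G$ is Hilbert. This proves Theorem 1.

\section{``A Real Rival,'' to the Skeptic}

The qplex of Theorem 2 is made from real quantum theory in dimension about $\sqrt2\,d$. That theory fills almost all of $V$, but it uses only a fraction $1/\sqrt2$ of the negativity that (\ref{stoch}) permits. A second rotation group can use the remainder.

For $r=4^j$, the Kerdock construction gives $r/2+1$ orthonormal bases of $\R^r$ such that vectors from different bases have squared inner product $1/r$ \cite{CS,CCKS}. Label $r(r+2)/2$ of the $d^2$ outcomes by these vectors $\xi_\alpha$, and call the other outcomes idle. Note that $1<r/d<\sqrt2$.

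Put $A_\alpha=\xi_\alpha\xi_\alpha^T-I/r$. The trace inner product $A_\alpha\cdot A_{\alpha'}$ is $\delta_{\alpha\alpha'}-1/r$ within a basis and zero between bases. This Gram matrix is the projection onto the vectors that sum to zero on each basis. Its rank is $(r/2+1)(r-1)$, which is the dimension of the space ${\rm Sym}_0^2\R^r$ of traceless symmetric matrices. Hence the formula $(JA)(\alpha)=A_\alpha\cdot A$, with zeros on idle outcomes, defines an isometry $J:{\rm Sym}^2_0\R^r\to V$.

For the second group, let $F$ be the field with $2^j$ elements, $X\subset F$ an additive subgroup of index two, and $T\subset F$ a set of size $q$. Put
$$
S=\{(x,ax):0\ne x\in X,\ a\in T\}\subset X\times F\;,\qquad k=|S|=q(2^{j-1}-1)\;.
$$
Every nontrivial character $t$ of $X\times F$ satisfies
\begin{equation}\label{char}
\sum_{s\in S}t(s)\le2^j-q\;.
\end{equation}
Indeed, write $t(x,y)=\chi(x)(-1)^{{\rm Tr}(vy)}$. The sum of $t(x,ax)$ over all $x\in X$ is $2^{j-1}$ if this character of $X$ is trivial, and zero otherwise. Triviality occurs for no $a\in F$ when $v=0$, and for exactly two $a\in F$ when $v\ne0$. Removing the terms with $x=0$ gives (\ref{char}).

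Label $r/2$ of the bases by the $r/2$ characters of $X\times F$. If $\xi_\alpha$ lies in the basis labelled $t$, put
$$
b_\alpha=\frac{\sqrt2}{r}\,\big(t(s)\big)_{s\in S}\in\R^k\;.
$$
Put $b_\alpha=0$ on the last basis and on idle outcomes. By orthogonality of characters, $(J'b)(\alpha)=b_\alpha\cdot b$ defines an isometry $J':\R^k\to V$. Its range is orthogonal to that of $J$, since its vectors are constant on each basis.

Let ${\rm SO}(r)\times{\rm SO}(k)$ act on the two ranges in the natural way, and trivially on their complement. The kernel is finite. Rows and columns of idle outcomes agree with the identity matrix. The other entries of the element $(O,O')$ are
$$
g_{\alpha\alpha'}=\delta_{\alpha\alpha'}-A_\alpha\cdot A_{\alpha'}+A_\alpha\cdot OA_{\alpha'}O^T-b_\alpha\cdot b_{\alpha'}+b_\alpha\cdot O'b_{\alpha'}\;.
$$
The third term equals $(\xi_\alpha\cdot O\xi_{\alpha'})^2-1/r\ge-1/r$, and $|b_\alpha|^2\le2k/r^2$. With (\ref{char}), this gives
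$$
g_{\alpha\alpha'}\ge-\frac{4k}{r^2}\ \ \mbox{within a basis},\qquad
g_{\alpha\alpha'}\ge-\frac1r-\frac{2(k+2^j-q)}{r^2}\ \ \mbox{between bases}.
$$
Choose $q$ as large as possible subject to
\begin{equation}\label{choice}
k+2^j-q\le\frac r2\Big(\frac rd-1\Big)\;.
\end{equation}
For $j\ge4$ this gives $1\le q<2^j$. By (\ref{choice}), the second bound on $g_{\alpha\alpha'}$ is at least $-1/d$. So is the first, because $k\le\frac r2(\frac rd-1)\le r^2/4d$. The group is therefore stochastic, and Lemma \ref{back} supplies a qplex.

Since $r=\sqrt2\,d+O(1)$, we have $k=(1-1/\sqrt2)\,d+O(\sqrt d)$, and
$$
\binom r2+\binom k2=\kappa d^2+O(d^{3/2})\;.
$$
For $r=256$ and $d=182$, condition (\ref{choice}) reads $6q+16\le4736/91$. So $q=6$ and $k=42$, and the dimension is $32640+861=33501$. This proves Theorem 2.

The factor ${\rm SO}(r)$ alone has dimension $d^2-O(d)$. For large $j$ it acts on a qplex that is not Hilbert, so the threshold in Theorem 1 cannot be lowered by more than $O(d)$ in these dimensions.

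\section{``How Far a Rival Can Go,'' to the Bookkeeper}

Theorem 3 needs a consequence of (\ref{star}) for many probes at once. Its proof is in the Appendix.

\begin{lemma}\label{two}
For each $\epsilon>0$ there is a $\nu_0$, independent of $d$, with the following property. Let finitely many functions $\phi_a\ge0$ satisfy (\ref{star}), with all $\nu_a=\E\phi_a^2\ge\nu_0$. Divide the indices into two classes, and let $A$ and $B$ be the sums of $\nu_a^2$ over the two classes. Then $\sqrt A+\sqrt B\le(1+\epsilon)d$.
\end{lemma}

Fix $0<\epsilon\le1/5$ and take $\ell_0\ge\max(12,\nu_0,1/\epsilon)$, sufficiently large in terms of $\epsilon$. Let $H$ be the product of the simple factors $H_a$ of $G$ that have rank at least $\ell_0$, and write $D_a=2\dim H_a$. The other simple factors have total dimension at most $C_\epsilon f$.

Each $H_a$ is classical. Besides its standard module $\R^r$, $\C^r$ or $\mathbb H^r$, it has the following {\it quadratic\/} modules: the adjoint; ${\rm Sym}^2_0\R^r$ for $\so(r)$; $\Lambda^2\C^r$ and ${\rm Sym}^2\C^r$ for $\su(r)$; and the traceless Hermitian matrices for $\spp(r)$. Every other nontrivial irreducible module has dimension greater than $({\rm rank})^3/8$; see \cite[Thm.~5.1]{Lubeck}, read in large characteristic. For large $\ell_0$, then, the quadratic modules have real dimension at least $(1-\epsilon)D_a/2$, and the other nonstandard modules have complex dimension at least $D_a$.

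\medskip
{\it The center.} Let $Z$ be the connected center of $G$, and let $n_0$ be the dimension of the fixed space of $H$ in $V$. The torus $Z$ has at least $2\dim Z$ distinct nonzero weights on $V\otimes\C$. Each weight space is either fixed by $H$ or has dimension at least $\ell_0$. Thus
\begin{equation}\label{center}
2\dim Z\le n_0+\epsilon n\;.
\end{equation}

{\it Shared components.} Decompose $V_H$ into irreducible real $H$-modules. Call a component {\it private\/} if only one factor acts on it nontrivially, and {\it shared\/} otherwise. Order the factors by dimension, breaking ties once and for all. The {\it leader\/} of a shared component is the largest factor acting on it.

Take a shared component of real dimension $u$, with leader $a$ and $m\ge2$ acting factors. It comes from a tensor product of irreducible complex modules of dimensions $w_b\ge\ell_0$. We have $u\ge\prod w_b$, and $u=2\prod w_b$ if some tensor factor is not self-conjugate. Always $D_b\le2w_b^2$, and $D_b\le w_b(w_b+1)$ in the self-conjugate case. Since $D_b\le\sqrt{D_aD_b}$, it follows that
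\begin{equation}\label{follow}
\sum_{b\ne a}D_b\le(1+\epsilon)u\;.
\end{equation}
For $m=2$ this is immediate from the two bounds on $D_b$. For $m\ge3$ use $\sum_{b\ne a}2w_aw_b\le\prod w_b$. If the leader's module is nonstandard, then $w_a\ge D_a/5$, and we can include the leader in the sum:
\begin{equation}\label{all}
\sum_bD_b\le5mw_a\le w_a\ell_0^{m-1}\le u\;.
\end{equation}

Say that $H_a$ is {\it retained\/} if it meets three conditions:
\begin{itemize}
\item it leads every shared component on which it acts;
\item it acts on those components through standard modules;
\item its private nonstandard components have total dimension less than $(1-\epsilon)D_a$.
\end{itemize}
For any other factor, charge $D_a$ to a shared component by (\ref{follow}) or (\ref{all}), or else to the factor's private components. No component is charged more than $1+2\epsilon$ times its dimension. Private components of retained factors are not charged.

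\medskip
{\it Retained factors.} No two retained factors act on the same component, so their spaces $V_{H_a}$ are orthogonal. Each such space is a sum of standard modules and at most one quadratic module. That module is private; let $w$ be its real dimension, with $w=0$ if there is none. Choose a probe as follows.
\begin{center}\small
\begin{tabular}{llll}
quadratic module&$\Sigma$&$\nu$&bound on $D_a-w$\\ \hline
none&real line&$r$, $2r$ or $4r$&$\nu^2$\\
adjoint&Cartan subalgebra&$h+1$&$\nu^2$\\
quaternionic Hermitian&traceless diagonals&$2r+1$&$\nu^2$\\
$\Lambda^2\C^r$ or ${\rm Sym}^2\C^r$&complex line&$r-1$&$r^2+r\le(1+\epsilon)\nu^2$\\
${\rm Sym}^2_0\R^r$&traceless diagonals&$(r+2)/2$&$(r-1)(r-2)/2\le2\nu^2$
\end{tabular}
\end{center}
In the fourth row $L={\rm SU}(r-1)$ and $W$ is a copy of $\C^{r-1}$. Otherwise $L=H_a$, and $W$ is a standard module in the first row and the quadratic module in the others. Always $N$ is the stabilizer of $\Sigma$ in $L$.

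Condition (i) is clear in each row. Condition (ii) for the first row was checked in Section 2. In the second row, the torus normalizer also fixes nothing in a standard module. In the third and fifth rows, sign changes and permutations, of determinant one in the real case, fix nothing in either kind of module. In the fourth row, the only ${\rm SU}(r-2)$-fixed vectors in $V_L$ are the multiples of $v$ and $v\otimes v$ in the various summands, where $\Sigma=\C v$. The group $N$ multiplies these by nontrivial phases. Every weight in the table is at least $\ell_0$.

\medskip
{\it The sum.} Let $A=\sum\nu_a^2$ over the retained factors in the fifth row, and let $B$ be the same sum over the other retained factors. Adding (\ref{center}), the charges and the table gives
\begin{equation}\label{total}
2\dim G\le(1+3\epsilon)n+(1+\epsilon)(2A+B)+2C_\epsilon f\;.
\end{equation}
Put $D=(1+\epsilon)d$. In the fifth row, $w=2\nu^2(r-1)/(r+2)\ge2(1-\epsilon)\nu^2$. These modules are orthogonal subspaces of $V$, so $2A\le D^2$. Lemmas \ref{key} and \ref{two} give $\sqrt A+\sqrt B\le D$. With $t=\sqrt A/D\in[0,1/\sqrt2]$,
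$$
2A+B\le\big(2t^2+(1-t)^2\big)D^2\le(2\kappa-1)D^2\;,
$$
because the convex function in parentheses is largest at an endpoint. Substituting in (\ref{total}) and rescaling $\epsilon$ proves Theorem 3.

\section{``Taking Stock,'' to the Realist}

The Born rule, in the form (\ref{fund}), does restrict participation. Of the roughly $d^4/2$ independent rotations of $V$, only $O(d^2)$ can be reversible actions in any one qplex. If $d^2-1$ of them form a simple group, the theory is quantum theory. This replaces the postulate of ${\rm PU}(d)$ with two conditions that make no mention of complex numbers: simplicity and a parameter count.

The count alone is not enough. Let $s(d)$ be the largest dimension of a connected group of qplex symmetries with at most $f(d)$ simple factors, where $2\le f(d)=o(d^2)$. Theorems 2 and 3 give
$$
\limsup_{d\to\infty}\frac{s(d)}{d^2}=\frac{7-2\sqrt2}{4}>1\;.
$$
An appeal to maximal symmetry must therefore mean something other than the largest number of continuous symmetries.

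Two questions remain open. I have not removed the term $C_\epsilon f$, so for groups with on the order of $d^2$ small simple factors I have only the bound $O(d^2)$. Nor do I know the first dimension in which quantum theory loses the count, beyond the fact that it lies between $3$ and $182$.

\bigskip\bigskip
\noindent{\Large\bf Appendix: Proof of Lemma \ref{two}}\bigskip

It suffices to prove the bound $(1+18\epsilon)d$ for $0<\epsilon<1$. The separation of scales below is a device from graph regularity \cite{AFKS}.

Taking $\psi=1$ in (\ref{star}) gives $\sum(\E\phi_a)^2\le d+1$. Taking $\psi=\phi_a$ gives $\nu_a^2\le d(\E\phi_a)^2+\nu_a$. For $\nu_0\ge2$ we conclude that
$$
\sum\nu_a^2\le2d(d+1)\le3d^2\;,\qquad\sum\nu_a\le3d^2/\nu_0\;,\qquad d\ge\nu_0-1\;.
$$

{\it Scales.} Put $M(\delta)=(3/\epsilon\delta^2)^{3/\delta^2}$, $\delta_0=1/2$ and $\delta_{k+1}=\epsilon^2\delta_k/M(\delta_k)^2$. For some $k<\lceil3/\epsilon^2\rceil$, the indices with $\delta_{k+1}d\le\nu_a<\delta_kd$ contribute at most $\epsilon^2d^2$ to $\sum\nu_a^2$. Write $\delta=\delta_k$, $\delta'=\delta_{k+1}$ and $M=M(\delta)$. Call $a$ {\it large\/} if $\nu_a\ge\delta d$ and {\it small\/} if $\nu_a<\delta'd$. There are at most $3/\delta^2$ large indices. Only finitely many $k$ can occur, so $\nu_0$ may be chosen large compared with all the possible values of $M$ and $1/\delta$.

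\medskip
{\it Large indices.} Let $\psi$ equal $\phi_a$ where $\phi_a^2>2d$ and zero elsewhere, and put $\tau=\E\psi^2$. Then $\E\psi\le\tau/\sqrt{2d}$, so (\ref{star}) gives $\tau^2\le\tau^2/2+\tau$. Hence $\tau\le2$.

Let $f_a$ be $\min(\phi_a,\sqrt{2d})$ rounded down to a multiple of $\epsilon\delta^2\sqrt d$. Then $\nu_a-\E f_a^2\le3\epsilon\delta^2d+2$. The common level sets of the $f_a$, for large $a$, divide the outcomes into at most $M$ cells.

For a cell $S$, let $p_S=\E1_S$, let $\beta_S$ be the value of $\sum_{\rm large}f_a^2$ on $S$, and let $\gamma_S=\max(d-\beta_S,0)$. Taking $\psi=1_S$ in (\ref{star}) gives $\beta_Sp_S\le dp_S+1$. So $\gamma_Sp_S\le(d-\beta_S)p_S+1$, and summing over cells,
\begin{equation}\label{large}
\sum_{\rm large}\nu_a+\sum_S\gamma_Sp_S\le d+9\epsilon d+6/\delta^2+M\;.
\end{equation}

{\it Small indices.} Fix $S$, drop it from the subscripts of $p$ and $\gamma$, and sum only over small indices. For $\psi\ge0$ supported on $S$, moving the large indices to the right of (\ref{star}) gives
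\begin{equation}\label{local}
\sum_a(\E\,\phi_a\psi)^2\le\gamma(\E\psi)^2+\E\psi^2\;.
\end{equation}
Put
$$
\zeta_a=\phi_a1_S\;,\qquad\nu_{a,S}=\E\zeta_a^2\;,\qquad c_a=\E\zeta_a/\sqrt p\;,\qquad m=\sum c_a^2\;.
$$
Taking $\psi=1_S$ in (\ref{local}) gives $m\le d+1$. Taking $\psi=\zeta_b$ and summing over $b$ gives
$$
\sum_{a,b}(\E\,\zeta_a\zeta_b)^2\le\gamma pm+3d^2/\nu_0\;.
$$
The left side is the squared Hilbert--Schmidt norm of $\sum_a\zeta_a\otimes\zeta_a$. Compress this operator to the unit vector $1_S/\sqrt p$ and to its orthogonal complement. This shows that the left side is at least
$$
m^2+\sum_a(\nu_{a,S}-c_a^2)^2\ \ge\ m^2+\sum_a\nu_{a,S}^2-2\delta'dm\;.
$$
Since $\gamma pm-m^2\le\gamma^2p^2/4$, we obtain
$$
\sum_a\nu_{a,S}^2\le\gamma^2p^2/4+3\delta'd^2+3d^2/\nu_0\;.
$$
Now $\nu_a=\sum_S\nu_{a,S}$. If $\nu_0\ge3M^2/\epsilon^2$, the triangle inequality over the cells gives
\begin{equation}\label{small}
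\Big(\sum_{\rm small}\nu_a^2\Big)^{1/2}\le\frac12\sum_S\gamma_Sp_S+3\epsilon d\;.
\end{equation}

Finally, apply the triangle inequality to each of the two classes, and then use (\ref{small}) and (\ref{large}):
$$
\sqrt A+\sqrt B\le\sum_{\rm large}\nu_a+2\epsilon d+2\Big(\sum_{\rm small}\nu_a^2\Big)^{1/2}\le d+17\epsilon d+6/\delta^2+M\;.
$$
Because $d\ge\nu_0-1$, the last two terms total at most $\epsilon d$ once $\nu_0$ is large enough. \hfill$\Box$

\end{document}
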